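\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sp}{\mathcal S}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Nonuniqueness of feedback equilibria]{Nonuniqueness of feedback equilibria for quadratic BSDE systems with a single discontinuity in the terminal payoff}
\author{Claude}
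\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H10, 35K58, 35A02, 91A15}
\keywords{Quadratic BSDE systems, feedback Nash equilibria, nonuniqueness, discrete self-similarity}

\begin{document}

\begin{abstract}
We consider the system of backward stochastic differential equations with generator $q_{\theta,i}(z)=z_i(z_1+z_2)-\frac12\alpha_iz_i^2$, $i=1,2$, driven by a one-dimensional Brownian motion $W$. Its bounded solutions are the Nash equilibria of a two-player game. Wang proved that uniqueness for all bounded terminal conditions holds exactly when $(\alpha_1-1)(\alpha_2-1)=1$, using a path-dependent counterexample. We prove that, for every parameter off this curve, uniqueness already fails for a terminal condition $g(W_T)$ with $g$ bounded and smooth except at one point. There is a continuum of smooth feedback equilibria with different values. The same holds for every Borel function uniformly close to $g$, so uniqueness is not generic among Markovian payoffs in the supremum norm. The singularity cannot be replaced by jumps: for all parameters, the solution is unique whenever $g$ is bounded and has one-sided limits at every point.
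\end{abstract}
\maketitle

\section{Introduction and main results}

Two players steer a one-dimensional diffusion by adding their efforts to its drift. Each pays half the square of her own effort per unit time. Player $i$ receives a bounded terminal payoff $\xi_i$ and has risk sensitivity $\alpha_i-1$. Let $W$ be a one-dimensional Brownian motion on $[0,T]$ with its augmented filtration, and put $\theta=(\alpha_1,\alpha_2)$. By \cite[Proposition~7.2]{Wang}, the Nash equilibria in BMO controls correspond one-to-one to the solutions $(Y,Z)\in\Sp^\infty\times\BMO$ of the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
 Y_t=\xi+\int_t^Tq_\theta(Z_r)\dd r-\int_t^TZ_r\dd W_r,\qquad
 q_{\theta,i}(z)=z_i(z_1+z_2)-\tfrac{\alpha_i}2z_i^2 .
\end{equation}
We call these \emph{bounded solutions}. The efforts are given by $Z$ and the values of the game by $Y_0$.

When $\xi=g(W_T)$, the classical route to an equilibrium is the parabolic system
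\begin{equation}\label{eq:pde}
 u_t=\tfrac12u_{xx}+q_\theta(u_x),
\end{equation}
in which $t$ is the remaining time. A \emph{feedback solution for $g$} is a bounded smooth solution of \eqref{eq:pde} on $(0,T]\times\R$ such that $\sqrt t\,|u_x|$ is bounded and $u(T-t,W_t)\to g(W_T)$ almost surely as $t\uparrow T$. It defines a bounded solution $(Y_t,Z_t)=(u,u_x)(T-t,W_t)$, because the BMO bound of \cite[Proposition~2.1]{Wang} on $[0,T']$ is uniform in $T'<T$.

Xing and \v Zitkovi\'c \cite{XZ} developed an existence and uniqueness theory for Markovian quadratic systems with locally H\"older terminal functions. For general bounded $\xi$, Fan, Hu and Tang \cite{FHT} proved well-posedness of \eqref{eq:bsde} when $\alpha_1^{-1}+\alpha_2^{-1}=1$. Wang \cite[Theorems~1.1 and~1.2]{Wang} then answered a question of Jackson by proving the following. A bounded solution always exists. It is unique for all bounded $\xi$ if and only if $\theta$ lies on the \emph{critical curve} $(\alpha_1-1)(\alpha_2-1)=1$. For every $\theta$, uniqueness is generic in the topology of convergence in probability. The counterexample in \cite{Wang} is a functional of the whole path, which leaves open whether multiplicity is an effect of path dependence. Our main result shows that it is not.

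\begin{theorem}[Nonuniqueness from a single discontinuity]\label{thm:main}
Fix $0<T<\infty$ and suppose $(\alpha_1-1)(\alpha_2-1)\ne1$. There are a bounded function $g_*\in C^\infty(\R\setminus\{0\};\R^2)$ and numbers $\lambda_*>1$, $\varepsilon_*>0$ such that $g_*(\lambda_*x)=g_*(x)$ and the following holds. Every Borel function $g$ with $\sup_{x\neq0}|g-g_*|\le\varepsilon_*$ admits a continuum of feedback solutions with pairwise distinct values $Y_0=u(T,0)$.
\end{theorem}

This includes the risk-neutral game $\alpha_1=\alpha_2=1$. One may take $g=g_*$, or a step function with finitely many values whose jumps have the origin as their only finite accumulation point. The next theorem shows that at least one discontinuity other than a jump is necessary.

\begin{theorem}[Uniqueness for payoffs with jumps]\label{thm:jumps}
Fix $0<T<\infty$ and $\theta\in\R^2$. Let $g:\R\to\R^2$ be bounded, with left and right limits at every point. Then \eqref{eq:bsde} with $\xi=g(W_T)$ has exactly one bounded solution, and it is a feedback solution.
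\end{theorem}

Theorem~\ref{thm:main} and uniqueness on the critical curve give a stronger form of Wang's criterion.

\begin{corollary}[The criterion for Markovian payoffs]
The following are equivalent.
\begin{enumerate}
\item $(\alpha_1-1)(\alpha_2-1)=1$.
\item Every bounded $g\in C^\infty(\R\setminus\{0\};\R^2)$ has at most one feedback solution.
\item The bounded Borel functions $g$ for which \eqref{eq:bsde} with $\xi=g(W_T)$ has a unique bounded solution are dense in the supremum norm.
\end{enumerate}
\end{corollary}

Our perturbation statement concerns Markovian payoffs. We do not treat path-dependent perturbations of $g_*(W_T)$.

The supremum norm is invariant under the scaling of \eqref{eq:pde}. The idea that instability in similarity variables produces nonuniqueness from large scale-invariant data is due to Jia and \v Sver\'ak \cite{JS}. Nonuniqueness related to self-similar solutions is known for the harmonic map heat flow in supercritical dimensions \cite{GGM} and for the complex Ginzburg--Landau equation \cite{DS}. Coiculescu and Palasek \cite{CP} obtained nonuniqueness for the Navier--Stokes equations from critical data assembled scale by scale. We also assemble the data scale by scale, using an instability specific to \eqref{eq:pde}. The proof of Theorem~\ref{thm:main} does not use the counterexample in \cite{Wang}.

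\subsection{Outline of the proofs}

\subsubsection{A neutral mode}
In suitable linear coordinates $u=(s,\eta)$, the line $\eta=0$ is invariant, and on it $e^s$ solves the heat equation (Section~\ref{sec:scalar}). Let the initial value of $e^s$ be a very small multiple of roughly $1/|x|$, and add a point mass $e^\sigma$ at the origin. We call the resulting solution a spike. Its height $\sigma$ is remembered over a long range of scales, while all other localized perturbations decay (Section~\ref{sec:spike}). A modification of the data in a range of scales therefore acts on $\sigma$ by a map of an interval.

\subsubsection{Amplification and return}
A small wave in $\eta$ changes the mass of the spike at second order. With different data on the two sides of the origin, this change can be made to increase with $\sigma$. This gives a slightly expanding map (Proposition~\ref{prop:amp}). The data of a spike decrease like $-\log|x|$, so to keep them bounded we must also raise them, by a large amount $L$. This step erases a perturbation of $s$ up to a factor of order $e^{-L}$. We transfer the perturbation to $\eta$ first, where it loses only a power of $L$ (Proposition~\ref{prop:return}). A long chain of expanding maps outweighs this loss. Repeating the chain periodically in $\log|x|$ gives $g_*$ (Section~\ref{sec:nonunique}).

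\subsubsection{Uniqueness}
Near a jump, the terminal values are close to two points, hence close to a line in the martingale coordinates of \cite{Wang}. There the system is nearly triangular. Two solutions then agree to infinite order at the terminal time, whereas their difference can grow only like a power of the remaining time (Section~\ref{sec:unique}).

\section{Perturbations of scalar solutions}\label{sec:scalar}

Until the end of Section~\ref{sec:nonunique}, fix $\theta$ off the critical curve. In this section we estimate solutions near an invariant line. It is essential that all constants are polynomial in the size of the unperturbed solution. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{A change of coordinates}

\begin{lemma}[Normal form]\label{lem:normal}
A linear change of coordinates turns $q_\theta$ into
\[
 Q(z)=\big(\tfrac12z_1^2+\tfrac\kappa2z_2^2,\ \mu z_1z_2+\tfrac\nu2z_2^2\big),
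\]
where $\kappa\mu\ne0$, and either $\mu<\frac12$, or $\mu=\frac12$ and $\kappa<0$.
\end{lemma}
\begin{proof}
Write $z*z'=Dq_\theta(z)z'$. We need a basis with $v*v=v$, $v*v'=\mu v'$ and $v'*v'=\kappa v+\nu v'$. If $\alpha_1\notin[0,2]$, or if $\alpha_1=0<\alpha_2$, take $v=(1,0)/(2-\alpha_1)$ and $v'=(1,\alpha_1-1)$. Then
\[
 \mu=\frac1{2-\alpha_1},\qquad \kappa=(2-\alpha_1)\big((\alpha_1-1)(\alpha_2-1)-1\big).
\]
Up to exchanging the players, it remains to treat $\alpha_1,\alpha_2\in(0,2]$. Since $(2,2)$ is critical, $r=\alpha_1^{-1}+\alpha_2^{-1}>1$. Take $v=(\alpha_1^{-1},\alpha_2^{-1})/(2r-1)$ and $v'=(1,-1)$. Then $\mu=(r-1)/(2r-1)$ and $\kappa=-(\alpha_1+\alpha_2)(2r-1)/r$.
\end{proof}

We work in these coordinates from now on.

\subsection{Weighted estimates}

Let $p_t$ and $P_t$ be the kernel and the semigroup of $\frac12\partial_x^2$. Put $y=x/\sqrt t$, $\tau=\log t$ and $\jp y=(1+y^2)^{1/2}$. For solutions, gradients, sources and data, respectively, we use
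\begin{align*}
 \|h\|_t&=\sup_x\jp y^{3/2}\big(|h|+\sqrt t\,|h_x|\big),&
 [\gamma]_t&=\sup_x\jp y^{3/4}\sqrt t\,|\gamma|,\\
 |f|_*&=\sup_{t,x}\jp y^{3/2}\,t\,|f|,&
 \{g\}&=\sup_{x\ne0}\big(|xg'(x)|+|g(x)-g(-x)|\big).
\end{align*}
We have $|\partial_xP_tg|\le C\{g\}/(\sqrt t+|x|)$. If $g$ is constant on $\{r_0\le|x|\le r_1\}$ and $r_0\le\sqrt t\le r_1\le\infty$, then
\begin{equation}\label{eq:far}
 [\partial_xP_tg]_t\le C\{g\}\big(r_0/\sqrt t+\sqrt t/r_1\big)^{1/4}.
\end{equation}
Indeed, after subtracting the constant, the inner part of $g$ has $L^1$ norm at most $2\{g\}r_0$, and the outer part has derivative at most $2\{g\}/(r_1+|x|)$. The first bound follows in the same way by cutting $g-g(\sqrt t)$ smoothly at $|x|\approx\sqrt t$.

Given data $g$, the \emph{profile} of $u$ is $h=u-P_tg$. We study its equation with two additional terms,
\begin{equation}\label{eq:h}
 h_t=\tfrac12h_{xx}+Q(h_x+\partial_xP_tg)+Ah_x+f .
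\end{equation}
We call the pair $(A,f)$ of continuous functions an \emph{error}, of \emph{size} $\sup\sqrt t\,|A|+|f|_*$. On compact subintervals of $(0,\infty)$, solutions are mild solutions with bounded gradient. Since $Q$ is quadratic, replacing $g$ by $\tilde g$ amounts to adding an error of size at most
\begin{equation}\label{eq:replace}
 C\big(1+\{g\}+\{\tilde g\}\big)\sup_t\,[\partial_xP_t(\tilde g-g)]_t .
\end{equation}
The equation and the norms are invariant under parabolic dilations and under adding a constant to $g$. Profiles at different times are compared as functions of $y$, and we then drop the index from $\|\cdot\|_t$.

\begin{lemma}[Linear estimate]\label{lem:linear}
Let $K\ge2$, $\log(t_1/t_0)\le K$ and $\sqrt t\,|b|\le K$. The solution of $k_t=\frac12k_{xx}+bk_x+f$ on $[t_0,t_1]$ satisfies $\sup_t\|k\|_t\le K^C(\|k\|_{t_0}+|f|_*)$.
\end{lemma}
\begin{proof}
The function $V=\min\{1,(4K/|y|)^{3/2}\}$ is a supersolution of the homogeneous equation, because $\frac34\ge\frac{15}{8y^2}+\frac{3K}{2|y|}$ for $|y|\ge4K$. Comparison with a multiple of $(1+\log(t/t_0))V$ bounds $N_0=\sup\jp y^{3/2}|k|$. Put $N_1=\sup\jp y^{3/2}\sqrt t\,|k_x|$. For $0<\vartheta\le\frac12$, Duhamel's formula from time $\max\{t_0,(1-\vartheta^2)t\}$ gives
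\[
 N_1\le C\big(\|k\|_{t_0}+N_0/\vartheta+\vartheta KN_1+|f|_*\big).
\]
Take $\vartheta=c/K$.
\end{proof}

By a \emph{scalar solution} we mean a solution $s$ of $s_t=\frac12s_{xx}+\frac12s_x^2$. The linearization of the system at $(s,0)$ is diagonal, with drifts $s_x$ and $\mu s_x$. We write
\[
 \LL=\partial_t-\tfrac12\partial_x^2-\mu s_x\partial_x
\]
for its second component.

\begin{lemma}[Nonlinear estimate]\label{lem:nonlinear}
Let $s$ be a scalar solution on $[t_0,t_1]$ and $\bar h=(s-P_ts_0,0)$. Suppose that $\{s_0\}$, $\log(t_1/t_0)$ and $\sup_t\|\bar h\|_t$ are at most $K$, where $K\ge2$. If $\|k_0\|_{t_0}$ and the size of $(A,f)$ are at most $K^{-C}$, then \eqref{eq:h} with $g=(s_0,0)$ and $h(t_0)=\bar h(t_0)+k_0$ has a solution with $\sup_t\|h-\bar h\|_t\le1$. In this norm it is a smooth function of $(k_0,A,f)$, with derivatives of orders one to four bounded by $K^C$.
\end{lemma}
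\begin{proof}
The difference $k=h-\bar h$ solves the diagonal linear system with source $Q(k_x)+A(\bar h_x+k_x)+f$, and $|Q(k_x)|_*\le C\sup_t\|k\|_t^2$. By Lemma~\ref{lem:linear}, the associated polynomial map is a contraction on a ball of radius $K^{-C}$, also for complex-valued $(k_0,A,f)$. The fixed point is analytic in these arguments. Cauchy's estimates on a smaller ball bound its derivatives.
\end{proof}

\subsection{Dependence of scalar solutions on their data}

A pair $(s_0,m)$ with $m\ge0$ defines the measure $\lambda=m\delta_{\{0\}}+e^{s_0}\dd x$. By the Hopf--Cole transformation it gives the scalar solution
\[
 s=\log\phi,\qquad \phi=P_t\lambda=mp_t+P_te^{s_0}.
\]
A dot denotes the derivative with respect to $\log m$, so $\dot s=mp_t/\phi$. The pair is \emph{$K$-admissible at time $t$}, where $K\ge2$, if $\{s_0\}\le K$ and $\lambda[-\sqrt t,\sqrt t]\le\sqrt t\,e^{K+s_0(\sqrt t)}$.

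\begin{lemma}[Bounds and locality]\label{lem:scalar}
Let $(s_0,m)$ and $(\tilde s_0,\tilde m)$ be $K$-admissible at time $t$, with profiles $h=s-P_ts_0$ and $\tilde h=\tilde s-P_t\tilde s_0$.
\begin{enumerate}
\item We have $\|h\|_t+\|\dot s\|_t+\|\ddot s\|_t\le K^C$ and $|s_x|\le K^C/(\sqrt t+|x|)$.
\item Let $0<\varepsilon<1$ and $0<r\le\varepsilon\sqrt t$. Suppose that $|s_0-\tilde s_0|\le\varepsilon$ on $\{r\le|x|\le\sqrt t/\varepsilon\}$ and $|\log\lambda[-r,r]-\log\tilde\lambda[-r,r]|\le\varepsilon$. Then
\[
 \|h-\tilde h\|_t+[s_x-\tilde s_x]_t\le K^C\varepsilon^{1/32}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, take $t=1$. For a unit interval $J$ with centre $x$ we have $\log\lambda(J)=s_0(\jp x)+O(K)$, and $x\mapsto s_0(\jp x)$ is $K$-Lipschitz. Hence the probability measure $\lambda_x(\mathrm dz)=p_1(x-z)\lambda(\mathrm dz)/\phi(x)$ satisfies
\begin{equation}\label{eq:tail}
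 \lambda_x(|z-x|\ge R)\le e^{-R^2/4},\qquad R\ge CK .
\end{equation}
The mean and variance of $z-x$ under $\lambda_x$ are $s'$ and $s''+1$. It follows that $s',s'',h,h',h''$ are bounded by $K^C$. The bounds for $\dot s$ and $\ddot s$ follow from $\dot s=\lambda_x(\{0\})$, $\dot s'=-(x+s')\dot s$ and $\ddot s=\dot s(1-\dot s)$.

For $|x|\ge CK$ and $|z-x|\le|x|/2$ we have $|s_0(z)-s_0(x)|\le2K|z-x|/|x|$. Expanding the exponential and using \eqref{eq:tail} gives
\[
 e^{-s_0}\phi=1+P_1s_0-s_0+O(K^2/x^2),\qquad e^{-s_0}\phi'=(P_1s_0)'+O(K^2/x^2),
\]
where $P_1s_0-s_0$ and $(P_1s_0)'$ are $O(K/|x|)$. Thus, on all of $\R$,
\begin{equation}\label{eq:better}
 \jp x^2(|h|+|h'|)+\jp x|s'|\le K^C .
\end{equation}
This proves (1).

For (2) we may assume $\varepsilon\le K^{-C}$. Put $R=\varepsilon^{-1/8}$. For $|x|\le2R$ and $|z|\le r$ we have $p_1(x-z)=p_1(x)e^{O(\varepsilon R)}$. With \eqref{eq:tail} this gives $|s-\tilde s|\le C\varepsilon R$ on $|x|\le2R$. There we also have $|P_1(s_0-\tilde s_0)|\le CK\varepsilon$. By interpolation with the second derivatives, the first derivatives of these two differences are at most $K^C\sqrt{\varepsilon R}$ on $|x|\le R$. So this region contributes at most $K^C\varepsilon^{1/4}$ to the two norms. By \eqref{eq:better}, its complement contributes at most $K^CR^{-1/4}$.
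\end{proof}

\section{An attracting curve of spikes}\label{sec:spike}

Let $M$ be a large integer. A quantity is \emph{polynomial} if its absolute value is at most $M^C$, and \emph{negligible} if it is at most $e^{-cM}$, for all large $M$ and with $C,c>0$ independent of $M$. We shall choose finitely many exponents and fix $M$ last. On every time interval in this section and the next, $|\log t|$ is polynomial.

Put $\delta=e^{-M/2}$ and
\[
 \psi(x)=\begin{cases}e^{-M}x^{\delta-1},&x>0,\\ e^{-M^2}|x|^{\delta-1},&x<0,\end{cases}
 \qquad w=\log\psi .
\]
Then $\int_{-r}^r\psi\le2e^{-M/2}r^\delta$, and a dilation changes $w$ by a constant. For $|\sigma|\le6$, the \emph{spike of height $\sigma$} is the scalar solution for the pair $(w,e^\sigma)$. This pair is admissible with polynomial $K$. Put
\[
 \Phi_\sigma=e^\sigma p_1+P_1\psi,\qquad \Sigma(\sigma)=(\log\Phi_\sigma-P_1w,0).
\]
The profile of the spike at time $t$ is $\Sigma(\sigma-\frac\delta2\log t)$, so its height changes only negligibly. By Lemma~\ref{lem:scalar}, the curve $\Sigma$ has a polynomial Lipschitz constant. We measure height by
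\[
 \Pi(h)=h_1(0)+P_1w(0)-\log p_1(0),
\]
which satisfies $\Pi(\Sigma(\sigma))=\sigma+O(e^{-M/2})$. Define the tube
\[
 \TT=\big\{h:\ |\Pi(h)|\le5,\ \|h-\Sigma(\Pi(h))\|\le e^{-M/100}\big\}.
\]

\subsection{Decay of the second component}

At a time when the spike has height $\sigma$, we have $t\LL=\partial_\tau-\frac12\partial_y^2-B\partial_y$, where
\[
 B=\frac y2+\mu\frac{\Phi_\sigma'}{\Phi_\sigma}=\Big(\frac12-\mu\Big)y+\mu\frac{\Lambda'}\Lambda,\qquad
 \Lambda(y)=\frac{\Phi_\sigma(y)}{e^\sigma p_1(y)}=1+e^{-\sigma}\int e^{xy-x^2/2}\psi(x)\dd x .
\]

\begin{lemma}[Shape of a spike]\label{lem:shape}
The function $\Lambda$ is convex, and it is increasing on $[0,\infty)$. We have $1\le\Lambda\le1+Ce^{-M/4}$ on $[-M,\sqrt{M/2}]$, and $\Lambda\ge e^{y^2/8}$ outside $(-2M,2\sqrt M)$. Moreover, $2B(y)$ is within $Ce^{-M}$ of the interval with endpoints $y$ and $(1-2\mu)y$.
\end{lemma}
\begin{proof}
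The bounds on $\Lambda$ follow by completing the square. The integral formula also shows that $\log\Lambda$ is convex and $0<\Lambda'(0)\le Ce^{-M}$. Thus $z=\Lambda'/\Lambda$ is positive on $[0,\infty)$ and at most $Ce^{-M}$ on $(-\infty,0]$.

By self-similarity, $\Phi_\sigma''+y\Phi_\sigma'=-e^\sigma p_1-(1-\delta)P_1\psi<0$. So $e^{y^2/2}\Phi_\sigma'$ decreases, and its value at zero lies in $(0,Ce^{-M}]$. Since $\Phi_\sigma\ge e^\sigma p_1$, the function $z-y=\Phi_\sigma'/\Phi_\sigma$ is at most $Ce^{-M}$ on $[0,\infty)$ and positive on $(-\infty,0]$. Hence $z$ lies between $0$ and $y$, up to $Ce^{-M}$.
\end{proof}

\begin{lemma}[Decay along a spike]\label{lem:decay}
Along a spike, $\LL k=f$ implies
\[
 \|k\|_t\le M^C(t_0/t)^{M^{-C}}\|k\|_{t_0}+M^C|f|_*,\qquad t\ge t_0,
\]
where $C$ does not depend on the length of the time interval.
\end{lemma}
\begin{proof}
Since $\mu\le\frac12$, Lemma~\ref{lem:shape} gives $B\sgn y\ge-Ce^{-M}$. By Lemma~\ref{lem:scalar}(1) there is a polynomial $R\ge4$ such that $B/y\ge\frac14$ for $|y|\ge R$. Let $V=\frac74-\frac34y^2/R^2$ for $|y|\le R$ and $V=(R/|y|)^{3/2}$ otherwise. This function is $C^1$ and satisfies $\frac12V''+BV'\le-V/(4R^2)$. Comparison gives the bound for $|k|$. The gradient is estimated as in Lemma~\ref{lem:linear}.
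\end{proof}

\subsection{Nonlinear relaxation}

Fix a polynomial $\ell\ge3M$ such that the coefficient of $\|k\|_{t_0}$ in Lemma~\ref{lem:decay} is at most $e^{-M}$ when $\log(t/t_0)\ge\ell$. Put $\ell_0=M\ell$.

\begin{proposition}[Relaxation to the tube]\label{prop:relax}
There is $C_0$ with the following property. Suppose $\log(t_1/t_0)=\ell_0$, $|\sigma|\le4$ and $\|h(t_0)-\Sigma(\sigma)\|\le M^{-C_0}$. Then \eqref{eq:h}, with data $(w,0)$ and any error of size at most $2e^{-M/5}$, has a solution on $[t_0,t_1]$, and $h(t_1)\in\TT$.
\end{proposition}
\begin{proof}
We show that a step of length $\ell$ in $\tau$ takes $\Sigma(\sigma)+k$, with $\|k\|\le M^{-C}$, to within
\begin{equation}\label{eq:step}
 M^C\|k\|^2+e^{-M/80}
\end{equation}
of some $\Sigma(\sigma'')$, where $|\sigma''-\sigma|\le C\|k\|+\delta\ell$. For large $C_0$ the first term in \eqref{eq:step} is at most $\|k\|/2$, so $M$ steps prove the proposition.

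By scaling, the step runs from time $1$ to $t=e^\ell$. By Lemma~\ref{lem:nonlinear}, the final profile is the sum of three terms. The first is the error-free evolution of $\Sigma(\sigma)+(k_1,0)$. The second is the linearized evolution of $(0,k_2)$, which is at most $e^{-M}$ by the choice of $\ell$. The third is at most $M^C(\|k\|^2+e^{-M/5})$.

The first term comes from the scalar solution with $s(1,\cdot)=\log\Phi_\sigma+k_1$. Put $r=e^{M/2}$, and choose $\sigma'$ so that $\Phi_{\sigma'}$ and $\Phi_\sigma e^{k_1}$ have the same integral over $[-r,r]$. Then $|\sigma'-\sigma|\le C\|k\|$, and the logarithms of these two functions differ by at most $M^Cr^{-3/2}$ outside $[-r,r]$. For each of the two solutions, write its profile at time $t$ as
\[
 \big(s(t)-P_{t-1}s(1)\big)+P_{t-1}\big(s(1)-P_1w\big).
\]
The second summand has norm at most $M^Ct^{-1/2}$, since $\|P_{t-1}h\|_t\le Ct^{-1/2}\|h\|_1$. The first summands differ by at most $M^Ce^{-M/64}$, by Lemma~\ref{lem:scalar}(2) at time $t-1$ with $\varepsilon=e^{-M/2}$. This proves \eqref{eq:step} with $\sigma''=\sigma'-\delta\ell/2$.
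\end{proof}

\section{Three building blocks}\label{sec:blocks}

We now modify the data $(w,0)$ in a range of scales and compute the effect on the height. The three modifications translate the height, amplify differences in height, and raise the level of the data.

\subsection{The map realized by a block}

\begin{definition}
A \emph{block} consists of radii $0<r_0<r_1$ and data $g=(s_0,a\zeta)$, smooth off the origin, where $a\in\R$. We require that $\log r_0$, $\log r_1$, $\{s_0\}$ and $\{\zeta\}$ are polynomial, that
\[
 s_0=w+c_0\ \text{ on }\{|x|\le r_0\},\qquad s_0=w+c_1\ \text{ on }\{|x|\ge r_1\}
\]
for constants $c_0,c_1$, and that $\zeta$ is constant on each of these two sets. The block operates between the times given by $\sqrt{t_0}=e^{-M}r_0$ and $\sqrt{t_1}=e^{M+\ell_0/2}r_1$. Its \emph{displacement} is $g(\sqrt{t_1})-g(\sqrt{t_0})$.

The block \emph{realizes} a function $F$ on an interval $I$ if the following holds for every error of size at most $e^{-M/5}$. For each $h(t_0)\in\TT$ with $\Pi(h(t_0))\in I$, equation \eqref{eq:h} has a solution on $[t_0,t_1]$ with polynomial norm. The profile $h(t_1)$ lies in $\TT$ and depends continuously on $h(t_0)$, and $\Pi(h(t_1))-F(\Pi(h(t_0)))$ is negligible. The bounds are uniform in $h(t_0)$ and in the error.
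\end{definition}

Given a block and a height $\sigma$, let $\lambda$, $\phi$, $s$ and $\LL$ belong to the pair $(s_0,e^{\sigma+c_0})$. A dot is then the derivative in $\sigma$. Let $\eta$ solve $\LL\eta=0$ with $\eta(t_0)=P_{t_0}\zeta$, and put
\begin{equation}\label{eq:E}
 \begin{gathered}
 F_0(\sigma)=\log\lambda[-r_1,r_1]-c_1,\\
 \varpi(t,x)=\frac{p_{t_1-t}(x)\phi(t,x)}{\phi(t_1,0)},\qquad
 E(\sigma)=\int_{t_0}^{t_1}\!\!\int\varpi\,\eta_x^2\dd x\dd t .
 \end{gathered}
\end{equation}
Each $\varpi(t,\cdot)$ is a probability density.

\begin{lemma}[Second-order expansion]\label{lem:block}
Let $I\subset[-4,4]$ and suppose $|F_0|\le4$ on $I$. There is $C$, depending on the polynomial bounds of the block, such that for $|a|\le M^{-2C}$ the block realizes on $I$ a function $F$ with
\[
 F=F_0+O(M^Ca^2+e^{-cM}),\qquad F'=\dot s(t_1,0)+\tfrac\kappa2a^2E'+O(M^C|a|^3),\qquad |F''|\le M^C .
\]
\end{lemma}
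\begin{proof}
The pair is admissible on $[t_0,t_1]$ with polynomial $K$. Let $\bar h$ be its profile. By Lemma~\ref{lem:scalar}(2), $\bar h(t_0)-\Sigma(\sigma)$ is negligible. For $t\ge t_1e^{-\ell_0}$, the same lemma with $r=r_1$ shows that $\bar h$ and $s_x$ are negligibly close to the profile and the gradient of the spike of height $F_0(\sigma)$.

Regard $a\zeta$ as an error, by \eqref{eq:replace}. Let $h^\sigma$ solve \eqref{eq:h} with the data of the block, no further error, and $h^\sigma(t_0)=\bar h(t_0)$. Define $F(\sigma)=\Pi(h^\sigma(t_1))$. By Lemma~\ref{lem:nonlinear}, each solution in the definition exists, depends continuously on $h(t_0)$, and is negligibly close to $h^\sigma$ with $\sigma=\Pi(h(t_0))$. At time $t_1e^{-\ell_0}$ it is within $M^{-C_0}$ of $\Sigma(F_0(\sigma))$. After that time, replacing the data by $(w,0)$ adds an error of size at most $M^Ce^{-M/4}$, by \eqref{eq:far}. Proposition~\ref{prop:relax} gives $h(t_1)\in\TT$.

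The expansion of $P_tg+h^\sigma$ in $a$ is $(s+a^2s_2+O(a^3),\,a\eta+O(a^2))$, where
\[
 (\partial_t-\tfrac12\partial_x^2)(\phi s_2)=\tfrac\kappa2\phi\,\eta_x^2,\qquad s_2(t_0)=0 .
\]
Hence $s_2(t_1,0)=\frac\kappa2E$. Lemmas~\ref{lem:nonlinear} and~\ref{lem:scalar}(1) give polynomial bounds for $\partial_a^2F$, $\partial_\sigma^2F$ and $\partial_\sigma\partial_a^3F$, and the formulas follow.
\end{proof}

For $|c_1|\le8$, a \emph{shift} is a block with $\zeta=0$, $r_0=1$ and $r_1\ge2$, in which $s_0-w$ passes from $0$ to $c_1$ on $1\le|x|\le2$ by a fixed cutoff. It realizes $\sigma\mapsto\sigma-c_1$ on every interval where $|\sigma|\le4$ and $|\sigma-c_1|\le3$. Its displacement is
\begin{equation}\label{eq:shift}
 \big(c_1-(1-\delta)(2M+\ell_0/2+\log r_1),\ 0\big).
\end{equation}

\subsection{An expanding block}

\begin{proposition}[Amplifier]\label{prop:amp}
There are $\sigma_*\in[0,1]$, $\iota\in[M^{-C},\frac14]$ and a block that realizes on $[\sigma_*-\iota,\sigma_*+\iota]$ a function $F$ with $F'\ge1+2\iota$ and $|F(\sigma)-\sigma|\le\frac14$. The second component of its displacement is zero.
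\end{proposition}
\begin{proof}
\emph{A stationary wave.}
Fix $\sigma\in[0,1]$ and a polynomial number $b$. Put $\zeta_b(x)=\log|x|+b\sgn x$. The function $H_0=P_1\zeta_b$ solves $H_0''+yH_0'=1$. By the barrier in Lemma~\ref{lem:decay}, with the height frozen, the equation $\frac12k''+Bk'=-(B-\frac y2)H_0'$ has a solution with $\|k\|\le M^C(1+|b|)$. Then $H=H_0+k$ satisfies
\[
 H''+2BH'=1,\qquad H(y)-H(-y)\to2b\quad(y\to\infty).
\]
With $\rho=e^{-(1-2\mu)y^2/2}\Lambda^{-2\mu}$ we have $\rho'=-2B\rho$. Therefore
\begin{equation}\label{eq:H}
 H'(y)=\rho(y)\int_0^y\frac{\mathrm dx}{\rho(x)}+\beta\rho(y),\qquad \beta(\sigma)=\frac{2b-D(\sigma)}{\bar\rho(\sigma)},
\end{equation}
where
\[
 \bar\rho=\int_\R\rho,\qquad D=\lim_{R\to\infty}\iint_{0<x<y<R}\Big(\frac{\rho(y)}{\rho(x)}-\frac{\rho(-y)}{\rho(-x)}\Big)\dd x\dd y .
\]
Lemma~\ref{lem:shape} gives $c\le\bar\rho\le CM$. The case $b=0$ shows that the limit exists and that $D$ is polynomial.

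On $|y|\le\sqrt{M/2}$, the function $\rho$ equals $e^{-(1-2\mu)y^2/2}$ up to a negligible relative error. Up to negligible terms, the two summands of $H'$ are thus odd and even there. The rest of the line has negligible Gaussian measure. Consequently
\begin{equation}\label{eq:rate}
 \mathcal R(\sigma):=\int p_1H'^2\dd y=c'+c''\beta(\sigma)^2+O(e^{-cM}),
\end{equation}
where $c'$ and $c''>0$ depend only on $\mu$.

\emph{The choice of $b$.}
We claim that some polynomial $b$ gives
\begin{equation}\label{eq:sign}
 \kappa\big(\mathcal R(1)-\mathcal R(0)\big)\ge M^{-C}.
\end{equation}
Put $\omega=1/\Lambda$, so that $\partial_\sigma\log\rho=2\mu(1-\omega)$.

Suppose first that $\mu<\frac12$. The derivative of $\log(\rho(y)/\rho(x))$ in $\sigma$ is $2\mu(\omega(x)-\omega(y))$. Fubini's theorem gives $D'=2\mu(J_+-J_-)$, where
\[
 J_\pm=-\int_0^\infty G_\pm(r)\,\frac{\mathrm d}{\mathrm dr}\,\omega(\pm r)\dd r,\qquad
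 G_\pm(r)=\int_0^r\frac{\mathrm dx}{\rho(\pm x)}\int_r^\infty\rho(\pm y)\dd y .
\]
By the bounds on $B$ in Lemma~\ref{lem:shape}, $G_\pm$ is bounded, and it is comparable to $r^{-2}$ for $r\ge1$. As $\omega$ has total variation at most $2$, the integrals converge absolutely and uniformly, which justifies the differentiation. On $[0,\infty)$ the function $\omega$ decreases, and it loses at least $\frac12$ on $[1,2\sqrt M]$. Hence $J_+\ge c/M$. Its variation on $[-M,0]$ is negligible, so $|J_-|\le C/M^2$. Since $\mu\ne0$, we obtain $|D(1)-D(0)|\ge c/M$. Take $2b=D(0)$ if $\kappa>0$ and $2b=D(1)$ if $\kappa<0$. Then \eqref{eq:sign} follows from \eqref{eq:H} and \eqref{eq:rate}.

Suppose next that $\mu=\frac12$, so $\kappa<0$ and $\rho=\omega$. On $[0,2\sqrt M]$ the function $\omega$ passes from near $1$ to near $0$, with $|\omega'|\le3\sqrt M$. Thus $\partial_\sigma\bar\rho=\int\omega(1-\omega)\ge c/\sqrt M$. As $D$ is polynomial, taking $b$ to be a large power of $M$ gives $\beta(0)^2-\beta(1)^2\ge1$. This proves \eqref{eq:sign}.

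\emph{The block.}
Let $N$ be a power of $M$. Choose a smooth $\chi$ supported in $[0,2N]$, with integral zero and $|\chi|+|\chi'|\le C$, equal to $1$ on $[1,N-1]$ and to $-1$ on $[N+1,2N-1]$. Take $r_0=1$, $r_1=e^{2N}$, $s_0=w$ and
\[
 \zeta(x)=\int_0^{\log|x|}\chi(r)\dd r+b\,\chi(\log|x|)\sgn x .
\]
This function vanishes for $|x|\le r_0$ and for $|x|\ge r_1$. We have $\LL(\eta-P_t\zeta)=\mu s_x\partial_xP_t\zeta$. Lemma~\ref{lem:decay} gives $\|\eta-P_t\zeta\|_t+|\eta_y|\le M^C$, with $C$ independent of $N$.

There are two intervals of $\tau$, of total length $4N-O(M)$, on which $\zeta\mp\zeta_b$ is constant for $e^{-M}\le|y|\le e^M$. On them, by \eqref{eq:far} and the negligible change of height, $\pm k(y)$ solves the equation for $\eta-P_t\zeta$ up to a negligible source. By Lemma~\ref{lem:decay}, $\eta_y\mp H'$ is negligible after the first $\ell$ units of each interval. On these intervals the measure $\varpi\dd x$ is negligibly close in total variation to $p_1(y)\dd y$, by Lemma~\ref{lem:shape}. Since $\eta_x^2\dd t=\eta_y^2\dd\tau$,
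\[
 E(\sigma)=4N\mathcal R(\sigma)+O(M^C),
\]
again with $C$ independent of $N$.

By \eqref{eq:sign} we can fix $N$ so that $\kappa(E(1)-E(0))\ge4$. Here $1-\dot s(t_1,0)$ and $F_0(\sigma)-\sigma$ are negligible. Apply Lemma~\ref{lem:block} on $[-1,2]$, with $1/a$ a sufficiently large power of $M$. It gives $F(1)-F(0)\ge1+a^2$. The mean value theorem and the bound on $F''$ provide $\sigma_*$ and $\iota$.
\end{proof}

\subsection{A block that raises the level of the data}

The next lemma concerns scalar data that rise by about $L$ near a point $x_*$. It shows that, for a suitable $x_*$, a perturbation of the second component at the origin reaches the upper level with a loss polynomial in $L$. Let $\mathsf N$ be the standard normal distribution function. Fix a smooth probability density $\varphi$ supported in $[-1,1]$.

\begin{lemma}[Passage to a higher level]\label{lem:wall}
For every large $L$ there are $x_*\in[L^3/2,3L^3]$ and $t_*\in[L^2,e^{3L^4}]$ with the following property. Let
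\[
 \phi^*(t,x)=1+e^L\,\mathsf N\big((x-x_*)/\sqrt{t+1}\big),
\]
and let $\Gamma^*$ solve $\Gamma^*_t=\frac12\Gamma^*_{xx}+\mu(\log\phi^*)_x\Gamma^*_x$ for $t\ge1$, with $\Gamma^*(1)=p_1$. Then
\[
 \int\varphi(z)\,\Gamma^*\big(t_*,x_*+\sqrt{t_*+1}\,z\big)\dd z\ge L^{-9}.
\]
\end{lemma}
\begin{proof}
Put $S(t,x)=\log(1+e^L\mathsf N(x/\sqrt t))$ and $\bar S=\log(1+e^L)$. Then $0\le S\le\bar S$ and $\sqrt t\,|S_x|\le C\sqrt L$. Let $X_t$ be the diffusion with unit volatility and drift $\mu S_x$, run as $t$ decreases from $1$ to $0$, where $X_1$ has density $\varphi$. The drift is integrable in time, so $X_0$ exists.

By It\^o's formula, $S(t,X_t)$ has drift $(\mu-\frac12)S_x^2\le0$. Hence $\bar S\,\PP(X_0>0)\le\E S(1,X_1)\le\bar S-c$, which gives $\PP(X_0\le0)\ge c/L$. It\^o's formula for $(\bar S-S)^2$ gives $\E\int_0^1S_x^2\dd t\le\bar S^2$. So the law of $X$ has entropy at most $CL^2$ relative to Brownian motion with the same initial law. The event $\{|X_0|\le e^{-L^4}\}$ has Brownian probability at most $e^{-L^4}$. By the entropy inequality, its probability for $X$ is at most $CL^{-2}$. Also $\PP(|X_0|>L)\le e^{-L}$.

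There are $O(L^4)$ dyadic scales between $e^{-L^4}$ and $L$. Hence some $d$ in this range satisfies $\PP(-2d\le X_0\le-d)\ge cL^{-5}$. Put $t'=d^2L^{-6}$. Then $|X_{2t'}-X_0|\le d/4$, except with probability at most $e^{-L}$. Averaging over $x'\in[-3d,-d/2]$, we find such an $x'$ with
\[
 \E\big[\sqrt{t'}\,p_{t'}(X_{2t'}-x')\big]\ge cL^{-5}\sqrt{t'}/d=cL^{-8}.
\]
Change variables by $(t,x)\mapsto(t/t'-1,(x-x')/\sqrt{t'})$. The left side becomes the integral in the statement, with $x_*=|x'|/\sqrt{t'}$ and $t_*=1/t'-1$.
\end{proof}

\begin{proposition}[Return]\label{prop:return}
Let $L\ge M^2\ell_0$ be a fixed power of $M$. There are two blocks $(s_0,\pm a\zeta)$ with displacements $(L',\mp a)$, where $L/2\le L'\le L$. Each realizes on $[-1,2]$ a function with $|F|\le3$ and $M^{-C}\le|F'|\le1$.
\end{proposition}
\begin{proof}
\emph{The data.}
We shall choose integers $3\le n_1<n_2<n_3$, each large in terms of the preceding ones. Until the last paragraph of the proof, the exponents $C$ do not depend on them. Put
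\[
 r=L^{n_1}\sqrt{t_*},\qquad \varepsilon=L^{-n_2},\qquad m=L^{-n_3},\qquad r_0=m,\qquad r_1=2r,
\]
and define
\[
 s_0=\begin{cases}w+\log m,&|x|\le m,\\ \log\phi^*(0,x),&2m\le|x|\le r,\\ w+L+\log r,&|x|\ge2r .\end{cases}
\]
In the two gaps take convex combinations, using a fixed cutoff in $\log|x|$. Let $\zeta(x)=\zeta_0(x/\varepsilon)$, where $\zeta_0\ge0$ is smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

The lemmas of Section~\ref{sec:scalar} apply on $[t_0,t_1]$ with $K=L^C$. The first component of the displacement is $L'=L-2M-\ell_0/2+O(1)$. We have $re^L/4\le\lambda[-2r,2r]\le9re^L$, so $|F_0|\le\frac52$ and $\phi(t_1,0)$ is comparable to $re^L/\sqrt{t_1}$. In particular $\dot s(t_1,0)$ is negligible. Since $\int|\dot\varpi|\dd x\le2\dot s(t_1,0)$,
\begin{equation}\label{eq:Eprime}
 E'=2\int_{t_0}^{t_1}\!\!\int\varpi\,\eta_x\dot\eta_x\dd x\dd t+O(e^{-cM}),\qquad
 \LL\dot\eta=\mu\dot s_x\eta_x,\qquad \dot\eta(t_0)=0 .
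\end{equation}

\emph{A lower bound for the energy.}
Let $\Gamma$ solve $\LL\Gamma=0$ with $\Gamma(1)=p_1$. Lemma~\ref{lem:linear} gives $\|\Gamma\|_t\le L^C$. We claim that
\begin{equation}\label{eq:energy}
 \mathcal E:=\int_1^{t_1}\!\!\int\varpi\,\Gamma_x^2\dd x\dd t\ge L^{-C-n_1}.
\end{equation}
For $1\le t\le t_*$, Lemma~\ref{lem:scalar}(2) with inner radius $\sqrt m$ gives
\[
 [s_x-(\log\phi^*)_x]_t\le L^C(\sqrt m+L^{-n_1})^{1/32}.
\]
By Lemma~\ref{lem:linear}, we can fix $n_1$ so that $|\Gamma-\Gamma^*|\le L^{-10}$ at time $t_*$ whenever $n_3\ge2n_1$.

Use the variables $z=(x-x_*)/\sqrt{t+1}$ and $\tau'=\log(t+1)$, and put $\mathcal A=\int\varphi(z)\Gamma\dd z$. At $t=t_*$ we have $\mathcal A\ge L^{-9}/2$ by Lemma~\ref{lem:wall}. At $t=t_1/2$, $\mathcal A$ is negligible by Lemma~\ref{lem:decay}, since $s_x$ is negligibly close to the gradient of a spike for $t\ge t_1e^{-\ell_0}$. The equation for $\Gamma$ and one integration by parts give
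\[
 |\partial_{\tau'}\mathcal A|\le L^C\Big(\int_{-1}^1\Gamma_z^2\dd z\Big)^{1/2}.
\]
By Cauchy--Schwarz, the integral of $\Gamma_z^2\dd z\dd\tau'$ over $\{t_*\le t\le t_1/2,\ |z|\le1\}$ is at least $L^{-C}$. On this set $\phi\ge ce^L\min\{1,r/\sqrt t\}$, because $e^{s_0}\ge e^L/2$ on $[x_*,r]$. Hence $\sqrt t\,\varpi\ge cL^{-n_1}$ there, which proves \eqref{eq:energy}.

\emph{Transfer to the second component.}
We next show that, for $t_0\le t\le1$,
\begin{equation}\label{eq:transfer}
 \|\eta-P_t\zeta\|_t\le(L/\varepsilon)^Cm,\qquad
 \big\|\dot\eta-\mu e^\sigma m\,p_t(1-P_t\zeta)\big\|_t\le(L/\varepsilon)^Cm^2 .
\end{equation}
For these times and $|x|\le L$ we have $\phi=1+P_t\lambda'+O(e^{-L^2})$, where $\lambda'$ is a signed measure on $[-2m,2m]$ of total variation at most $Cm$. The same holds after applying $\sqrt t\,\partial_x$.

First let $t\le t_2:=(\varepsilon/L)^2$. Outside the set $\{\varepsilon/2\le|x|\le3\varepsilon\}$, the function $\partial_xP_t\zeta$ is negligible by Gaussian decay. Inside it, $s_x$ and $\dot s_x$ are negligible. The function $p_t(1-P_t\zeta)$ and its gradient are negligible everywhere. These statements include the weights in our norms. Lemma~\ref{lem:linear} shows successively that $\eta-P_t\zeta$ and $\dot\eta$ are negligible.

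Now let $t_2\le t\le1$. On $|x|\le L$, both $\phi-1$ and $\sqrt t\,s_x$ are $O(mL/\varepsilon)$. Thus $\dot s=e^\sigma mp_t+O(m^2L^2/\varepsilon^2)$, also after applying $\sqrt t\,\partial_x$. The weights there are at most $(L/\varepsilon)^C$. On $|x|\ge L$ we have $\phi\ge c/|x|$, so $P_t\zeta$, $p_t$, $\dot s$ and their gradients are negligible, again with the weights. Finally,
\[
 (\partial_t-\tfrac12\partial_x^2)\big(p_t(1-P_t\zeta)\big)=\partial_xp_t\,\partial_xP_t\zeta .
\]
Applying Lemma~\ref{lem:linear} to the two differences in turn proves \eqref{eq:transfer}.

\emph{Conclusion.}
Let $c_*=\int\zeta_0$. If $n_3$ is large in terms of $n_2$, then \eqref{eq:transfer} gives, in the norm $\|\cdot\|_1$,
\[
 \eta(1)=c_*\varepsilon\big(p_1+O(\varepsilon)\big),\qquad \dot\eta(1)=\mu e^\sigma m\big(p_1+O(\varepsilon)\big).
\]
The function $\dot s$ solves $\dot s_t=\frac12\dot s_{xx}+s_x\dot s_x$. For $t\ge1$, Lemma~\ref{lem:linear} therefore gives $\|\dot s\|_t\le L^Cm$, and then
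\[
 \eta=c_*\varepsilon\big(\Gamma+O(L^C\varepsilon)\big),\qquad \dot\eta=\mu e^\sigma m\big(\Gamma+O(L^C\varepsilon)\big).
\]
The times $t\le1$ contribute at most $(L/\varepsilon)^Cm^3$ to \eqref{eq:Eprime}. Indeed, at these times $\varpi$ gives negligible mass to $[-L,L]$, and \eqref{eq:transfer} bounds both gradients outside this interval. Altogether,
\[
 E'=2\mu c_*e^\sigma m\varepsilon\big(\mathcal E+O(L^C\varepsilon)\big).
\]

Choose $n_2$ so that \eqref{eq:energy} dominates the error, and then fix $n_3$. Since $\mu\ne0$, we obtain $|E'|\ge M^{-C}$ on $[-1,2]$. Since $\kappa\ne0$, Lemma~\ref{lem:block} with $1/a$ a sufficiently large power of $M$ completes the proof.
\end{proof}

\section{Nonuniqueness off the critical curve}\label{sec:nonunique}

We arrange the blocks periodically in $\log|x|$, with total displacement zero. An interval of heights then covers itself after each period. The argument is the one-dimensional case of the method of covering relations \cite{ZG}.

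\subsection{Construction of the payoff}

Follow each amplifier and each return by a shift, chosen so that the composed map fixes $\sigma_*$. We call these compositions \emph{pairs}. Put $n=\lceil M/\iota\rceil$. A \emph{cycle} consists of one return pair followed by $n$ amplifier pairs.

Take $r_1=2$ in all shifts. The total displacement of the amplifiers and shifts in a cycle then has a polynomial bound independent of $L$. Choose $L$ in Proposition~\ref{prop:return} larger than twice this bound. The first component of the total displacement of a cycle now lies in $[0,2L]$. By \eqref{eq:shift} we make it zero by increasing $r_1$ in one shift, keeping $\log r_1$ polynomial. Two cycles, one with each of the two return blocks, have total displacement $(0,0)$.

Repeat these two cycles periodically in both directions. Dilate the blocks so that their time intervals $[t_k,t_{k+1}]$, $k\in\mathbb Z$, are consecutive and a cycle ends at time $T$. Add constants so that the data of consecutive blocks agree at $\sqrt{t_k}$. They then agree on $\{e^{-M}\sqrt{t_k}\le|x|\le e^M\sqrt{t_k}\}$. Let $g_*$ equal the data of block $k$ on $\{\sqrt{t_k}\le|x|\le\sqrt{t_{k+1}}\}$. This function is smooth off the origin and periodic in $\log|x|$, hence bounded, and $\{g_*\}$ is polynomial.

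\begin{proposition}[Solutions with prescribed height]\label{prop:cover}
Let $M$ be large. For every error on $(0,T]\times\R$ of size at most $e^{-M/4}$ and every $\sigma\in[\sigma_*-\iota,\sigma_*+\iota]$, equation \eqref{eq:h} with data $g_*$ has a solution on $(0,T]$ with $\sup_t\|h\|_t<\infty$ and $\Pi(h(T))=\sigma$.
\end{proposition}
\begin{proof}
On $[t_k,t_{k+1}]$, replacing $g_*$ by the data of block $k$ adds an error of size at most $M^Ce^{-M/4}$, by \eqref{eq:far} and \eqref{eq:replace}. So every block realizes its map.

Write $I(r)=[\sigma_*-r,\sigma_*+r]$. Say that a continuous path in $\TT$ \emph{crosses} $I(r)$ if $\Pi$ maps it into $I(r)$ and maps its endpoints to the two endpoints of $I(r)$. The map of a return pair sends the endpoints of $I(\iota)$ to opposite sides of $I(2\iota_0)$, for some $\iota_0\in[M^{-C},\iota]$. Put $\iota_{j+1}=\min\{\iota,(1+\iota)\iota_j\}$. The map of an amplifier pair sends the endpoints of $I(\iota_j)$ to opposite sides of $I(\iota_{j+1})$, at distance at least $\iota\iota_0$ from it. These margins exceed all negligible errors. Hence the image under a pair of a path crossing one interval contains a subpath crossing the next. Since $(1+\iota)^n\ge e^{M/2}$, we have $\iota_n=\iota$.

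Start $j$ cycles before time $T$ with a subpath of $\Sigma$ crossing $I(\iota)$. By the preceding paragraph, some point of it gives a solution $h^j$ with $\Pi(h^j(T))=\sigma$ and $\|h^j\|_t\le M^C$, uniformly in $j$ and $t$. By interior estimates for the heat equation, a subsequence converges locally uniformly together with its gradients. The limit is the required solution.
\end{proof}

\subsection{Perturbations in the supremum norm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M$. Constants may now depend on it. Let $h^0$ be one solution from Proposition~\ref{prop:cover} with zero error, and put $u^0=P_tg_*+h^0$. Then $|u^0_x|\le C/(\sqrt t+|x|)$.

We first absorb $g-g_*$ away from the origin, using the norm of Koch and Tataru \cite{KT} in the form
\[
 \|\gamma\|_\sharp^2=\sup_{t\le T,\,x}\Big(t|\gamma(t,x)|^2+\int_0^tP_{t-r}|\gamma(r)|^2(x)\dd r\Big).
\]
If $G=P_tG_0+\int_0^tP_{t-r}f(r)\dd r$ and $|f|\le|\gamma||\gamma'|$, then
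\begin{equation}\label{eq:KT}
 \sup|G|+\|G_x\|_\sharp\le C\big(\sup|G_0|+\|\gamma\|_\sharp\|\gamma'\|_\sharp\big).
\end{equation}
Here Cauchy--Schwarz bounds $G$, and Duhamel's formula from $t/2$ bounds $\sqrt t\,G_x$. The identity $(\partial_t-\frac12\partial_x^2)|G|^2=2G\cdot f-|G_x|^2$ bounds the integral term.

Let $\chi_R(y)\in[0,1]$ be smooth, equal to $0$ for $|y|\le R$ and to $1$ for $|y|\ge2R$. Then $\int|\chi_Ru^0_x|^2\dd x\le C/(R\sqrt t)$, so $\|\chi_Ru_x^0\|_\sharp^2\le C/R$. Fix $R$ large. If $\sup|g-g_*|\le\varepsilon_*$ with $\varepsilon_*$ small, then \eqref{eq:KT} and the contraction principle give a mild solution of
\[
 G_t=\tfrac12G_{xx}+\chi_RDQ(u^0_x)G_x+Q(G_x),\qquad G(0)=g-g_*,
\]
with $\sup|G|+\|G_x\|_\sharp\le C\varepsilon_*$. By martingale convergence, $G(T-t,W_t)\to(g-g_*)(W_T)$ almost surely.

Expanding $Q$ shows that $u=P_tg_*+G+h$ solves $u_t=\frac12u_{xx}+Q(u_x)$ exactly when $h$ solves \eqref{eq:h} with data $g_*$ and
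\[
 A=DQ(G_x),\qquad f=DQ(G_x)\big((1-\chi_R)u^0_x-h^0_x\big).
\]
This error has size at most $C\varepsilon_*$, which is below $e^{-M/4}$ for small $\varepsilon_*$. Proposition~\ref{prop:cover} gives such an $h$ for every $\sigma\in I(\iota)$.

The functions $u$ and $\sqrt t\,u_x$ are bounded, so $u$ is smooth for $t>0$ by parabolic regularity. Since $|h(t,x)|\le C\jp{x/\sqrt t}^{-3/2}$ and $W_T\ne0$ almost surely, $u(T-t,W_t)\to g(W_T)$ almost surely. Thus $u$ is a feedback solution for $g$. The first component of $u(T,0)$ is $\sigma$ plus a constant independent of $\sigma$. Undoing the linear change of Lemma~\ref{lem:normal} completes the proof.
\end{proof}

\section{Uniqueness for payoffs with jumps}\label{sec:unique}

Let $\theta\in\R^2$ and $g$ be as in Theorem~\ref{thm:jumps}, in the original coordinates. Constants depend only on $\theta$ and $\sup|g|$. We use the following results of \cite[Proposition~2.1 and Lemma~2.2]{Wang}.

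Put $\Psi(y)_i=\int_0^{y_i}e^{-\alpha_ir}\dd r$. Every bounded solution with $|\xi|\le\sup|g|$ satisfies $|Y|+\|Z\|_{\BMO}\le C$. The process $U=\Psi(Y)$ solves
\begin{equation}\label{eq:U}
 \mathrm dU=V\,(a(U)\cdot V)\dd r+V\dd W,\qquad a(U)\cdot V=-(Z_1+Z_2),
\end{equation}
where $a$ is smooth on the open rectangle $\Psi(\R^2)$. Thus $U$ is a martingale under the measure $\PP^Z$ with Girsanov kernel $Z_1+Z_2$. The density of $\PP^Z$ has bounded conditional moments of some order greater than one and of some negative order. By H\"older's inequality, every event $E$ satisfies
\begin{equation}\label{eq:equiv}
 C^{-1}\PP(E\mid\FF_r)^C\le\PP^Z(E\mid\FF_r)\le C\,\PP(E\mid\FF_r)^{1/C}.
\end{equation}

\subsection{A feedback solution}

The interior estimate below is of the kind proved by hole filling in \cite{XZ}. We give the classical oscillation argument, which \eqref{eq:equiv} makes available.

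\begin{lemma}\label{lem:exist}
There is a feedback solution $u$ for $g$ with $\sqrt t\,|u_x|\le C$.
\end{lemma}
\begin{proof}
Replace $g$ by a mollification, and let $u$ be the local classical solution of \eqref{eq:pde} with bounded gradient. Consider a cylinder $[t-r^2,t]\times[x-r,x+r]$. At its earliest time, $\Psi_i(u)$ lies on one side of the midpoint of its range on at least half of $[x-r/2,x+r/2]$. From any point of the cylinder of radius $r/2$, a Brownian path reaches this set without leaving the larger cylinder with probability at least $c$. By \eqref{eq:equiv} and the martingale property, halving $r$ reduces the oscillation of $\Psi_i(u)$ by a fixed factor. Hence $|u(t,x)-u(t,x')|\le C(|x-x'|/\sqrt t)^\gamma$ for some $\gamma\in(0,1)$.

Let $N=\sup\sqrt t\,|u_x|$ over a compact interval of existence. Duhamel's formula from $(1-\vartheta^2)t$ gives $N\le C\vartheta^{\gamma-1}+C\vartheta N^2$ for $0<\vartheta\le\frac12$. Taking $\vartheta=c/N$ shows that $N\le C$. So $u$ is global. As the mollification is removed, a subsequence converges to a smooth solution on $t>0$. By \eqref{eq:equiv} and the martingale property, the limit tends to $g(x_0)$ as $(t,x)\to(0,x_0)$, for every continuity point $x_0$ of $g$. All but countably many points are continuity points.
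\end{proof}

\subsection{A local comparison estimate}

Let $(Y,Z)$ be given by Lemma~\ref{lem:exist}, and let $(Y',Z')$ be any bounded solution with the same terminal condition. For $E\subset[0,T]\times\R$, let $\Delta(E)$ be the least constant such that, almost surely, $|Y_r-Y'_r|\le\Delta(E)$ whenever $(T-r,W_r)\in E$. For an open interval $I$, write $3I$ and $5I$ for its concentric dilates.

\begin{lemma}[Comparison near a line]\label{lem:local}
There is $\varepsilon_0>0$ with the following property. Let $0\le t'<t\le T$ and $t-t'\le|I|^2$. Suppose that $U_r$ and $U'_r$ are within $\varepsilon_0$ of a fixed line whenever $(T-r,W_r)\in[t',t]\times3I$. Then $\Delta([t',t]\times I)\le Ce$, where
\[
 e=\Delta(\{t'\}\times3I)+\frac{\sqrt{t-t'}}{|I|}\,\Delta([t',t]\times3I).
\]
\end{lemma}
\begin{proof}
We use the coordinates from the proof of \cite[Lemma~3.2]{Wang}. Let $X_2$ be the signed distance of $U$ from the line. Let $X_1$ be the coordinate of $U$ along the line, composed with the scale function that removes the drift in \eqref{eq:U} on the line. Then
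\[
 \mathrm dX_1=(a_1X_2H_1^2+a_2H_1H_2)\dd r+H_1\dd W,\qquad \mathrm dX_2=bH_2\dd r+H_2\dd W,
\]
where $b=-(Z_1+Z_2)$ and $a_1,a_2$ are smooth functions of $X$. The bounds for $a_1,a_2$ and for the change of coordinates are uniform in the line.

Start at a time in $[T-t,T-t']$, on the event that $W\in I$. Stop at $T-t'$ or when $W$ leaves $3I$, and take all norms on this interval. Write $\hat X=X-X'$, $\hat H=H-H'$, $G=|H|+|H'|$ and $G_2=|H_2|+|H_2'|$. It\^o's formula for $X_2^2$, $X_2'^2$ and $|\hat X|^2$ gives
\[
 \|G_2\|_{\BMO}\le C\varepsilon_0,\qquad \|\hat H\|_{\BMO}\le C\Delta([t',t]\times3I).
\]
The drift of $\hat X_1$ is bounded by
\[
 C(G|\hat X_1|+|\hat H_1|)(\varepsilon_0G+G_2)+C(G|\hat X_2|+|\hat H_2|)G .
\]
The drift of $\hat X_2$ is $b\hat H_2$ plus a term bounded by $C(G|\hat X|+|\hat H|)G_2$.

Let $\chi$ be a cutoff equal to $1$ on $I$ and supported in $3I$, with $|\chi^{(j)}|\le C|I|^{-j}$ for $j\le2$. Let $N_i$ be the $\Sp^\infty$ norm of $\chi(W)\hat X_i$ plus the BMO norm of its integrand. Such a norm is controlled by the terminal value and the drift, and a drift bounded by $|\gamma||\gamma'|$ contributes at most $C\|\gamma\|_{\BMO}\|\gamma'\|_{\BMO}$. The terminal values and all terms containing a derivative of $\chi$ contribute at most $Ce$. For $i=2$ we work under $\PP^Z$, which removes the term in $b$ and gives equivalent BMO norms \cite[Theorem~3.6]{Kaz}. We obtain
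\[
 N_1\le C(\varepsilon_0N_1+N_2+e),\qquad N_2\le C(\varepsilon_0N_1+\varepsilon_0N_2+e).
\]
For small $\varepsilon_0$ this gives $N_1+N_2\le Ce$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
Given $t'<t$, use intervals $I$ of length $\rho=R\sqrt{t-t'}$, with $R$ a large constant. Call $I$ \emph{good} if $U_{T-t'}$ and $U'_{T-t'}$ are almost surely within $\varepsilon_0/2$ of one line on $\{W_{T-t'}\in5I\}$. For large $R$, the martingale property and \eqref{eq:equiv} show that a good interval satisfies the hypothesis of Lemma~\ref{lem:local}. We also take $R$ so large that the coefficient $C/R$ in its conclusion is at most $\frac12$.

Let $J$ be an open interval and $J^+$ its $5j\rho$-neighbourhood. If every $I$ with $5I\subset J^+$ is good, then $j$ applications of the lemma give
\begin{equation}\label{eq:iterate}
 \Delta([t',t]\times J)\le C_1\Delta(\{t'\}\times J^+)+C_12^{-j}.
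\end{equation}

Put $t_k=(1+c)^{-k}T$ and $\rho_k=R\sqrt{t_k-t_{k+1}}$. By Lemma~\ref{lem:exist}, we can fix $c$ so that $\Psi(u(t_{k+1},\cdot))$ oscillates by at most $\varepsilon_0/4$ on intervals of length $5\rho_k$. There is then a constant $\varepsilon_1>0$ such that \eqref{eq:iterate} holds on $[t_{k+1},t_k]$ whenever $\Delta(\{t_{k+1}\}\times J^+)\le\varepsilon_1$.

Fix a bounded interval $J_0$, and let $J_{k+1}$ be the $5k^2\rho_k$-neighbourhood of $J_k$. These intervals have bounded union. Put $d_k=\Delta(\{t_k\}\times J_k)$. On every sufficiently short subinterval of a compact set, $\Psi(g)$ is almost everywhere within $\varepsilon_0/2$ of a set of two points, because $g$ has one-sided limits. So \eqref{eq:iterate} with $t'=0$, $t=t_k$ and $j=k^2$ gives $d_k\le C_12^{-k^2}$ for all large $k$. Moreover,
\[
 d_k\le C_1d_{k+1}+C_12^{-k^2}\qquad\text{whenever }d_{k+1}\le\varepsilon_1 .
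\]
Downward induction gives $d_k\le2C_12^{-k^2}$ for all $k\ge k_0$, where $k_0$ depends only on $C_1$ and $\varepsilon_1$. Since $J_0$ is arbitrary, the same bound holds for $\bar d_k=\Delta(\{t_k\}\times\R)$.

Finally take $J=\R$ and let $j\to\infty$ in \eqref{eq:iterate}. This gives $\Delta([t_{k+1},t_k]\times\R)\le C_1\bar d_{k+1}$ whenever $\bar d_{k+1}\le\varepsilon_1$. As $C_1^k2^{-k^2}\to0$, the left side vanishes for $k\ge k_0$, and then for every $k$. Thus $Y=Y'$, and consequently $Z=Z'$.
\end{proof}

\end{document}
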